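\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rr}{\tilde\rho}

\title{Approximating the Optimal Ratio\\ in the Canadian Traveller Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Canadian Traveller Problem, a traveller walks from $s$ to $t$ in a known undirected graph on $n$ vertices, and finds out that an edge is blocked only on reaching one of its ends. Papadimitriou and Yannakakis proved in 1991 that computing the best competitive ratio $\rho$ achievable on a given map is PSPACE-hard. Exhaustive search gives $\rho=O(n)$, and it has remained open how well $\rho$ can be approximated.

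We determine the answer up to a constant factor: it is $\Theta(n)$. It is NP-hard to distinguish maps with $\rho\le 36$ from maps on which even randomised strategies have ratio at least $n/30$.

Travelling well turns out to be easier than estimating $\rho$. We give polynomial-time strategies whose ratio, on every map, is within a sublinear factor of the best one for that map. The factor is $O(n^{7/8}\log^{1/4}n)$ for deterministic strategies and $O(n^{2/3})$ for randomised ones.

Finally, a polynomial loss is necessary in the deterministic case. Approximating $\rho$ within $n^{1/3-\varepsilon}$ is PSPACE-hard, and no deterministic polynomial-time strategy achieves this factor unless $\mathrm{P}=\mathrm{PSPACE}$.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A driver has a map on which some roads are always cleared, while the others may be closed by snow. The driver would like a plan that is never much longer than the route they would take if all closures were announced. What can be guaranteed depends on the map. On some maps a constant ratio is possible, and on others almost every road may have to be tried.

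Finding the best guarantee for a given map is the problem for which the Canadian traveller was first introduced, and it is intractable. Two approximation questions follow. Can we estimate the best guarantee efficiently? Can we efficiently follow a plan that comes close to it? Worst-case competitive analysis answers neither. Its lower bounds come from maps on which every plan is bad, and so do not tell us what is lost on a map where a good plan exists. This paper studies both questions and shows that their answers differ.

\subsection{Related Work}

Papadimitriou and Yannakakis~\cite{PY} defined the Canadian Traveller Problem (CTP) and showed that deciding whether a given ratio can be guaranteed is PSPACE-complete. Bar-Noy and Schieber~\cite{BS} considered the variant $k$-CTP, in which at most $k$ edges are blocked. Bellitto, Cohen, Escoffier, Nguyen and Rabie~\cite{BCENR} proved that minimising the worst-case travel time is NP-hard already for $k=4$. Fuchs, Gr\"une and Jan{\ss}en~\cite{FGJ} established PSPACE-completeness for related exploration games. All these hardness results concern exact solutions.

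Most positive results bound the ratio over a whole class of maps. Westphal~\cite{W} showed that the best deterministic ratio for $k$-CTP is $2k+1$ and that randomised strategies cannot go below $k+1$. Demaine, Huang, Liao and Sadakane~\cite{DHLS} improved on $2k+1$ with randomisation. Smaller ratios hold in special classes: $9$ on unit-weighted outerplanar graphs~\cite{outer}, and $\Theta(\sqrt k)$ on unit-weighted solid grids~\cite{grids}. On general maps, these results give only linear approximation factors.

In the stochastic variant, edges are blocked independently and the expected distance is minimised. Fried, Shimony, Benbassat and Wenner~\cite{FSBW} proved it PSPACE-complete. Both they and Nikolova and Karger~\cite{NK} point out the lack of approximation results for that variant. Our results concern the original, adversarial problem, for which we know of no earlier sublinear approximation and no earlier result excluding a constant factor.

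We borrow several techniques. Our reductions use a chain of variable diamonds joined by long edges to a chain of clause gadgets, as in~\cite{BCENR}, and bundles of parallel paths, as in~\cite{W}. The query game of Section~\ref{sec:pspace} is a falsified-clause search problem in the sense of~\cite{LNNW}, and its table of pointers is close in spirit to the formulas of Atserias and M\"uller~\cite{AM}. Our strategies repeatedly query a set that meets all short paths, as in the classical bound on decision-tree depth by certificate sizes~\cite{BI}. They also use Garg's $k$-MST algorithm~\cite{Garg} and Awerbuch's ball growing~\cite{Aw}.

\section{Definitions and Contributions}

\subsection{Preliminaries}

All logarithms are in base $2$.

\begin{definition}[Canadian Traveller Problem]
A \emph{map} consists of a connected undirected graph $G=(V,E)$ on $n$ vertices, positive rational lengths $w(e)$, distinct vertices $s$ and $t$, and a set $U\subseteq E$ of \emph{unsure} edges. The other edges are \emph{sure}. Two players know the map and act as follows.
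\begin{itemize}
\item \emph{Blocker} secretly chooses a \emph{scenario} $B\subseteq U$ of blocked edges. The other edges are \emph{open}. The scenario must be \emph{feasible}: the distance $d(B)$ from $s$ to $t$ in $G-B$ is finite.
\item \emph{Traveller} starts at $s$, walks along open edges, and stops at $t$. At every vertex they visit, they see which incident edges are blocked.
\end{itemize}
\end{definition}

\begin{definition}[Optimal ratios]
The \emph{ratio} of a strategy for Traveller is the maximum, over feasible $B$, of the expected length of the walk divided by $d(B)$. The smallest ratio of a deterministic strategy is denoted by $\rho$, and that of a randomised strategy by $\rr$.
\end{definition}

The scenario does not depend on Traveller's random choices. Both minima exist: Traveller never needs to repeat a vertex between two successive first visits, so finitely many deterministic strategies suffice. A \emph{polynomial-time strategy} is a single algorithm that computes the next move in polynomial time from the map and the observations made so far.

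As an example, take $K$ paths $s\,a_i\,t$ with unit lengths, where $sa_i$ is sure and $a_it$ is unsure. If only the last path tried is open, Traveller walks $2K$ while the distance is $2$, and $\rho=K$. After adding a sure edge $st$ of length $2$, we have $\rho=1$. A strategy that tries shortest paths in an arbitrary order may still have ratio at least $K$ on this second map.

There is a simple upper bound for all maps. Scale the lengths to integers. For $\theta=1,2,4,\dots$, perform a depth-first search from $s$ on the open edges of length at most $\theta$. One search costs at most $2(n-1)\theta$, and it finds $t$ once $\theta\ge d(B)$. Hence
\begin{equation}\label{eq:trivial}
1\le\rr\le\rho\le 8n .
\end{equation}

\subsection{Value versus Strategy}

To \emph{approximate the value} within a factor $\alpha$ is to output a number between $\rho$ and $\alpha\rho$. A deterministic strategy is \emph{$\alpha$-approximate} if its ratio is at most $\alpha\rho$ on every map. The randomised notions are defined with $\rr$ in place of $\rho$. By~\eqref{eq:trivial}, all these tasks are easy for $\alpha=8n$.

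An approximate strategy need not give an approximate value. Its ratio is a maximum over exponentially many scenarios, and may itself be hard to evaluate.

\subsection{Contributions}

In Section~\ref{sec:algo}, we give polynomial-time strategies with sublinear approximation factors: a deterministic one with factor $O(n^{7/8}\log^{1/4}n)$ and a randomised one with factor $O(n^{2/3})$. With an NP oracle, the deterministic factor drops to $O(\sqrt n)$.

In Section~\ref{sec:np}, we settle the approximability of the value. Approximating $\rho$ or $\rr$ within $n/1100$ is NP-hard, which matches~\eqref{eq:trivial} up to a constant. For $k$-CTP on multigraphs, the answer is likewise $\Theta(k)$.

In Section~\ref{sec:pspace}, we show that the factor $n^{1/3-\varepsilon}$ is PSPACE-hard, and that it is out of reach of deterministic polynomial-time strategies unless $\mathrm P=\mathrm{PSPACE}$. The best exponent for such strategies thus lies between $1/3$ and $7/8$. We leave its exact value open, as well as lower bounds for randomised polynomial-time strategies.

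\section{Strategies with Sublinear Approximation Factors}\label{sec:algo}

\begin{theorem}\label{th:algo}
There are strategies with the following ratios on every map:
\begin{enumerate}
\item[(a)] $O(\sqrt{n\rho})$, deterministically, in polynomial time with an NP oracle;
\item[(b)] $O((n\rr)^{2/3})$, with randomisation, in polynomial time;
\item[(c)] $O(n^{7/8}\rho^{5/8}\log^{1/4}n)$, deterministically, in polynomial time.
\end{enumerate}
None of them needs to know $\rho$ or $\rr$.
\end{theorem}

Since $\rho,\rr\ge1$, these bounds imply the factors announced above. Throughout the section, the lengths are scaled to integers and $\Lambda$ is their sum.

\subsection{A common scheme}

Consider any moment before Traveller reaches $t$. A vertex is \emph{new} if it has not been visited; in particular, $t$ is new. An edge is \emph{known} if it is sure or has been seen to be open. Let $\delta(v)$ be the distance from $s$ to $v$ along known edges. A \emph{candidate} is an $s$--$t$ path on which no edge has been seen to be blocked. A walk \emph{hits} a candidate if it contains a new vertex of that candidate.

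The optimal strategy enters the analysis only through the following lemma.

\begin{lemma}\label{lem:probe}
At any moment and for every $L>0$, there exist:
\begin{enumerate}
\item[(i)] a walk from $s$ along known edges, of length at most $\rho L$, that hits every candidate of length at most $L$;
\item[(ii)] a distribution on walks from $s$ along known edges, of length at most $2\rr L$, under which each such candidate is hit with probability at least $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B^-$ be the set of all edges that are not known. Run an optimal deterministic strategy from scratch in the scenario $B^-$, which may be infeasible. Keep the longest initial part of its walk of length at most $\rho L$.

Let $P$ be a candidate of length at most $L$. In the scenario $B^-\setminus P$, the strategy reaches $t$ within length $\rho L$. The two scenarios differ only on unseen edges of $P$, and both ends of such an edge are new. The two runs therefore agree up to the first arrival at a new vertex of $P$. Since $t$ is such a vertex, this arrival occurs within length $\rho L$. This proves (i).

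For (ii), use an optimal randomised strategy, with the same random choices in both runs, and truncate at $2\rr L$. By Markov's inequality, the run in $B^-\setminus P$ reaches $t$ within this length with probability at least $1/2$.
\end{proof}

A \emph{trip} is a closed walk from $s$ along known edges that contains a new vertex. A \emph{planner} receives a number $L$ that is at least the length of a shortest candidate. It returns a \emph{price} $c_L$ and a possibly random trip such that
\begin{equation}\label{eq:price}
\mathbb E[\text{length of the trip}]\le c_L\cdot\Pr[\text{the trip hits }P]
\end{equation}
for every candidate $P$ of length at most $L$.

Given a planner, Traveller proceeds in phases $\Gamma=1,2,4,\dots$ and stops as soon as $t$ is reached. In phase $\Gamma$, put $\theta=\Gamma/n$. A \emph{cluster} is a connected component of the graph on $V$ formed by the open edges of length at most $\theta$. From any vertex of a cluster, Traveller can \emph{explore} it by a depth-first search that returns to that vertex. The phase starts by exploring the cluster of $s$, and then repeats two steps.

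\begin{enumerate}
\item \emph{(Cleaning)} Form the complete graph on $s$ and the new vertices with finite $\delta$, weighted by distance along known edges. For each $T\ge1$, Garg's algorithm~\cite{Garg} finds in polynomial time a tree containing $s$ and at least $T$ other vertices, whose weight is at most twice the minimum. If for some $T$ this weight is at most $2\theta T$, tour the tree and restart this step.
\item \emph{(Trip)} Call the planner for every power of two $L$ between the length of a shortest candidate and $2\Lambda$. Choose the largest $L$ with $c_L\le\Gamma\theta/L$, and draw its trip. End the phase if there is no such $L$, or if the total length of the trips of this phase would exceed $8\Gamma$. Otherwise make the trip, and on the way explore every cluster met that has not yet been explored in this phase.
\end{enumerate}

A walk from $s$ along known edges that contains $T$ new vertices gives a tree of no greater weight in Step~1. Therefore, whenever the planner is called,
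\begin{equation}\label{eq:sparse}
\text{a walk from $s$ along known edges of length at most $R$ has at most $R/\theta$ new vertices.}
\end{equation}

\begin{lemma}\label{lem:scheme}
Fix a feasible scenario with distance $d$, and let $L_0$ be the power of two in $[d,2d)$. Let $\Gamma_0\ge1$. Suppose that, in every phase with $\Gamma\ge\Gamma_0$ and $\theta<d$, the planner always returns $c_{L_0}\le\Gamma\theta/L_0$. Then the expected length of Traveller's walk is $O(\Gamma_0)$.
\end{lemma}

\begin{proof}
In one phase, exploring clusters costs at most $2\theta n=2\Gamma$. Cleaning costs at most $4\theta$ per new vertex, hence at most $4\Gamma$. Trips cost at most $8\Gamma$. A phase thus costs at most $14\Gamma$.

If $\theta\ge d$, then $t$ lies in the cluster of $s$ and the phase succeeds. Suppose now that $\theta<d$ and $\Gamma\ge\Gamma_0$, and imagine running the phase without the limit $8\Gamma$. Step~2 always chooses some $L\ge L_0$, at a price of at most $\Gamma\theta/d$. Every trip visits a new vertex, so the phase goes on until $t$ is reached.

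Let $P$ be a shortest open path. It is always a candidate, and it meets at most $d/\theta+1\le2d/\theta$ clusters. To each trip that hits $P$, assign the cluster of a new vertex of $P$ on that trip. This cluster has not been explored earlier in the phase, and it is explored before any later trip. So at most $2d/\theta$ trips hit $P$. Apply~\eqref{eq:price} to each trip conditionally on the past, and sum. The expected total length of the trips is at most
\[
\frac{\Gamma\theta}{d}\cdot\frac{2d}{\theta}=2\Gamma .
\]
By Markov's inequality, the limit $8\Gamma$ interrupts the phase with probability at most $1/4$, whatever happened in earlier phases.

Let $\Gamma_1<2\Gamma_0$ be the least power of two with $\Gamma_1\ge\Gamma_0$. The expected cost is at most $14\Gamma_1(1+\sum_{i\ge0}2^i4^{-i})=42\Gamma_1$.
\end{proof}

There are $O(\log(n\Lambda))$ phases, and at most $n$ tours and trips in total. The scheme therefore runs in polynomial time if the planner does.

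\subsection{Three planners}

\begin{proof}[Proof of Theorem~\ref{th:algo}(a)]
The planner finds a shortest walk from $s$ along known edges that hits all candidates of length at most $L$. Such a walk needs at most $n^2$ edges. The hitting property is checked by deleting the new vertices of the walk and computing a shortest remaining candidate. Hence the walk can be found with an NP oracle.

The trip follows this walk and comes back, and its price is its length. Lemma~\ref{lem:probe}(i) gives $c_L\le2\rho L$. Thus Lemma~\ref{lem:scheme} applies with $\Gamma_0=L_0\sqrt{2n\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:algo}(b)]
Let $\mathcal P$ be the set of candidates $P$ with $\sum_{e\in P}\lfloor n\,w(e)/L\rfloor\le n$. It contains all candidates of length at most $L$, and its members have length at most $2L$. With one variable for each new vertex of finite $\delta$, consider the linear program
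\[
\text{minimise }\sum_v\delta(v)x_v\quad\text{subject to}\quad x\ge0,\qquad\sum_{v\in P}x_v\ge1\quad(P\in\mathcal P).
\]
A violated constraint can be found by a shortest-path computation on $V\times\{0,\dots,n\}$, where the second coordinate records the rounded length. Indeed, removing cycles from a walk increases neither its rounded length nor its $x$-weight. The ellipsoid method therefore solves the program in polynomial time~\cite{GLS}.

Let $x$ be an optimal solution, $z$ its value, and $|x|=\sum_vx_v$. The trip picks $v$ with probability $x_v/|x|$, goes to $v$ by a shortest known path, and returns. Its expected length is $2z/|x|$, and it hits each $P\in\mathcal P$ with probability at least $1/|x|$. So $c_L=2z$ satisfies~\eqref{eq:price}.

To bound $z$, apply Lemma~\ref{lem:probe}(ii) to $2L$, and let $Q$ be drawn from the resulting distribution. Its length is at most $R=4\rr L$. The vector $x_v=2\Pr[v\in Q]$ is feasible, and $\delta\le R$ on its support. By~\eqref{eq:sparse}, its entries sum to at most $2R/\theta$. Hence
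\[
c_L\le 4R^2/\theta=64\rr^{\,2}L^2/\theta ,
\]
and Lemma~\ref{lem:scheme} applies with $\Gamma_0=4L_0(n\rr)^{2/3}$.
\end{proof}

A deterministic planner has to hit all short candidates at once. For this we use the next lemma, proved in Appendix~\ref{app:cut}.

\begin{lemma}\label{lem:cut}
Let $H$ be an undirected graph with $n$ vertices and positive lengths, $s\ne t$ two vertices, $D$ a set of vertices, $K\ge1$ an integer and $L>0$. There is a polynomial-time algorithm that either fails, or returns a subset of $D$ of size at most $25(nK\log n)^{2/3}$ meeting every $s$--$t$ path of length at most $L$. It does not fail if some subset of $D$ of size at most $K$ meets every $s$--$t$ path of length at most $2L$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:algo}(c)]
Let $H$ be $G$ without the edges seen to be blocked. For $R=L,2L,4L,\dots$, run the algorithm of Lemma~\ref{lem:cut} with
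\[
D=\{v\text{ new}:\delta(v)\le R\},\qquad K=\lceil R/\theta\rceil ,
\]
until it returns a set. By Lemma~\ref{lem:probe}(i) applied to $2L$, and by~\eqref{eq:sparse}, it succeeds once $R\ge2\rho L$. The final $R$ is thus less than $4\rho L$.

The trip goes from $s$ to each returned vertex and back by shortest known paths, and its price is its length. For $L=L_0>\theta$ we have $K\le2R/\theta\le8n\rho L_0/\Gamma$. Therefore
\[
c_{L_0}\le 50R\,(nK\log n)^{2/3}\le800\,\rho L_0\left(\frac{n^2\rho L_0\log n}{\Gamma}\right)^{2/3}.
\]
This is at most $\Gamma^2/(nL_0)=\Gamma\theta/L_0$ whenever $\Gamma\ge\Gamma_0=13L_0\,n^{7/8}\rho^{5/8}\log^{1/4}n$. Lemma~\ref{lem:scheme} concludes the proof.
\end{proof}

\section{Linear Inapproximability of the Optimal Ratio}\label{sec:np}

\subsection{Gadgets}

In both reductions, the unsure edges have length $1/(2|E|)$ and are called \emph{light}. All other edges are sure and have integer lengths. A path of light edges has length at most $1/2$. A \emph{sweep} is a depth-first search along open light edges that returns to its starting vertex, unless it finds $t$. It costs at most $1$.

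A \emph{pattern} is a set of literals, and an assignment is identified with its set of true literals. We use four building blocks.
\begin{itemize}
\item A \emph{selector} for variables $x_1,\dots,x_p$ has \emph{joints} $v_0,\dots,v_p$ and one vertex per literal. The vertices $x_i$ and $\overline{x_i}$ are joined to $v_{i-1}$ and $v_i$ by light edges. A light path from $v_0$ to $v_p$ defines an assignment.
\item A \emph{checker} for patterns $F_1,\dots,F_q$ has joints $c_0,\dots,c_q$. For each $\ell\in F_j$, it has a vertex $(F_j,\ell)$ joined to $c_{j-1}$ and $c_j$ by light edges.
\item A \emph{bridge} is a sure edge from a vertex $(F,\ell)$ of a checker to the vertex $\ell$ of a selector. Each vertex $(F,\ell)$ will have exactly one bridge.
\item A \emph{gate of width $K$} between $a$ and $b$ consists of $K$ internally disjoint paths $a\,a_i\,b_i\,b$, called \emph{doors}. The middle edge of a door is light, and its other two edges are sure and have length $1$. A door is open or blocked according to its middle edge.
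\end{itemize}
Gadgets are put \emph{in series} by identifying the last vertex of each with the first vertex of the next.

\subsection{The reduction}

\begin{theorem}\label{th:np}
It is NP-hard to distinguish maps with $\rho\le36$ from maps with $\rr\ge n/30$. This holds for simple graphs with $O(n)$ edges and integer lengths in $O(n^2)$. In particular, approximating $\rho$ or $\rr$ within $n/1100$ is NP-hard.
\end{theorem}

\begin{proof}
Let $\varphi$ be a 3-CNF formula with $p$ variables and $q$ clauses. The pattern of a clause consists of the negations of its literals. An assignment falsifies the clause exactly when it contains this pattern. Let $N=2^J$ be the least power of two with $N\ge2048$ and $N\ge(4p+6q)J$. The map is built as follows (see Figure~\ref{fig:np}).
\begin{itemize}
\item From $s$ to $t$, put in series selectors $A_J,\dots,A_1$ for the variables, a gate of width $N$, and checkers $C_1,\dots,C_J$ for the $q$ patterns.
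\item For each $j$, join $C_j$ to $A_j$ by bridges of length $2^j$. We say that they have \emph{level} $j$.
\item Add a sure \emph{direct edge} $st$ of length $N$.
\end{itemize}
We have $2N\le n\le2N+(3p+4q)J+2\le3N$. There are $O(N)$ edges, of which at most $N+(4p+6q)J\le2N$ are light. Multiplying all lengths by $2|E|$ makes them integers in $O(n^2)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[box/.style={draw,minimum height=7mm,minimum width=10mm}]
\node[circle,draw] (s) at (0,0) {$s$};
\node[box] (AJ) at (1.4,0) {$A_J$};
\node (d1) at (2.8,0) {$\cdots$};
\node[box] (A1) at (4.2,0) {$A_1$};
\node[box] (g) at (6,0) {gate};
\node[box] (C1) at (7.8,0) {$C_1$};
\node (d2) at (9.2,0) {$\cdots$};
\node[box] (CJ) at (10.6,0) {$C_J$};
\node[circle,draw] (t) at (12,0) {$t$};
\draw (s)--(AJ)--(d1)--(A1)--(g)--(C1)--(d2)--(CJ)--(t);
\draw[very thick] (A1.north) to[bend left=22] node[above]{$2$} (C1.north);
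\draw[very thick] (AJ.north) to[bend left=25] node[above]{$2^J$} (CJ.north);
\draw[very thick] (s.south) to[bend right=11] node[below]{$N$} (t.south);
\end{tikzpicture}
\caption{The map of Theorem~\ref{th:np}. Thin lines indicate series composition. Each upper arc stands for all bridges of one level, and the lower arc is the direct edge.}
\label{fig:np}
\end{figure}

Informally, Blocker wants to hide a short path behind one door of the gate. For this, Blocker must leave a way through every selector and every checker. If $\varphi$ is unsatisfiable, some bridge joins these two ways, and Traveller can use it to avoid the gate. The levels make this argument work at every scale of the distance.

\medskip\noindent\emph{Suppose that $\varphi$ is unsatisfiable.}
Traveller sweeps from $s$ and then considers $j=1,\dots,J$ in turn. If the sweep crossed $A_j$, they choose an open light path through $A_j$, and a pattern $F$ contained in its assignment. For each of the at most three literals $\ell\in F$, they walk to the vertex $\ell$ of $A_j$, take the bridge to $(F,\ell)$, sweep, and return to $s$. If $t$ has not been found after level $J$, they take the direct edge.

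Level $j$ costs at most $3(2\cdot2^j+2)\le9\cdot2^j$. The total cost up to the end of level $j$, including the first sweep, is thus at most $18\cdot2^j$.

In every scenario, the distance $d$ satisfies $2\le d\le N$. If $d=N$, the total cost is at most $19d$. Otherwise, choose $j\le J$ with $2^{j-1}\le d<2^j$. A shortest open path $P$ uses neither the direct edge nor a bridge of level at least $j$. It therefore starts by crossing $A_J,\dots,A_j$ and ends by crossing $C_j,\dots,C_J$, in both cases along light edges.

The first fact shows that the initial sweep crosses $A_j$, so Traveller chooses a pattern $F$ at level $j$. The second shows that $P$ contains a vertex $(F,\ell)$ of $C_j$ and continues to $t$ along light edges. Traveller sweeps from this vertex, and so reaches $t$ at cost at most $18\cdot2^j\le36d$. Hence $\rho\le36$.

\medskip\noindent\emph{Suppose that an assignment $\sigma$ satisfies $\varphi$.}
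In each pattern $F$, choose a literal $\ell_F\notin\sigma$. In the scenario $B_0$, the open light edges are those at the vertices $\ell\in\sigma$ of the selectors and at the vertices $(F,\ell_F)$ of the checkers. For $1\le i\le N$, the scenario $B_i$ opens door $i$ as well. Then $d(B_i)\le5/2$.

In $B_0$, the vertices reachable from $s$ without the direct edge are the joints of the selectors, the vertices $\ell$ and $(F,\ell)$ with $\ell\in\sigma$, and the door vertices $a_1,\dots,a_N$. Indeed, both light edges at such a vertex $(F,\ell)$ are blocked.

Fix a deterministic strategy, and take the longest initial part of its walk in $B_0$ of length less than $N/2$. This part stays among the vertices just listed, and it misses more than half of the $a_i$. If it misses $a_i$, the strategy makes the same observations and the same moves in $B_i$, and so pays at least $N/2$ there. The average cost over $B_1,\dots,B_N$ is therefore at least $N/4$. By averaging, the same holds for randomised strategies. Thus $\rr\ge N/10\ge n/30$.

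The last assertion follows from $\rr\le\rho$ and $36\cdot30<1100$.
\end{proof}

In $k$-CTP, any set of at most $k$ edges may be blocked, and the optimal ratios are at most $2k+1$~\cite{W}. This bound too is the best possible estimate, up to a constant.

\begin{corollary}
For $k$-CTP on multigraphs, with $k$ part of the input, it is NP-hard to approximate the optimal deterministic or randomised ratio within $k/750$.
\end{corollary}

\begin{proof}
Let $k\le2N$ be the number of light edges. Replace each sure edge by $k+1$ parallel copies, as for the forced edges of~\cite{BCENR}. One copy is always open, so the strategy of ratio $36$ still applies when $\varphi$ is unsatisfiable. When $\varphi$ is satisfiable, the scenarios $B_i$ are still allowed and force a ratio of at least $N/10\ge k/20$.
\end{proof}

\section{PSPACE-hardness and Polynomial-Time Strategies}\label{sec:pspace}

On the good maps of Theorem~\ref{th:np}, a good strategy is easy to follow. To make travelling itself hard, we force Traveller to choose which parts of an assignment to look at.

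\begin{theorem}\label{th:pspace}
Fix $0<\varepsilon<1/6$. It is PSPACE-hard to distinguish maps with $\rho\le n^{1/3+\varepsilon}$ from maps with $\rho\ge n^{2/3-\varepsilon}$. Moreover, no deterministic polynomial-time strategy is $n^{1/3-\varepsilon}$-approximate unless $\mathrm P=\mathrm{PSPACE}$.
\end{theorem}

\subsection{A query game}

We reduce from the PSPACE-complete problem~\cite{SM} of deciding the truth of
\[
\Phi=\exists x_1\forall y_1\cdots\exists x_p\forall y_p\ \varphi ,
\]
where $\varphi$ is a 3-CNF formula with $q$ clauses. By repeating clauses, we assume that $q$ is a power of two. Let $N\ge\max(q,2)$ be another power of two.

A \emph{table} has layers $0,\dots,p$, each with $N$ \emph{cells}. One cell of layer $0$ is the \emph{root}. Every cell has its own Boolean variables, which encode:
\begin{itemize}
\item whether the cell is \emph{active} (one bit);
\item a \emph{position}, that is, values for $x_1,y_1,\dots,x_p,y_p$;
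\item two \emph{pointers} $\pi_0,\pi_1$ to cells of the next layer ($\log N$ bits each);
\item the index of a clause ($\log q$ bits).
\end{itemize}
The table is meant to describe a winning strategy of the universal player. The \emph{forbidden patterns} express the following local errors.
\begin{enumerate}
\item[(F1)] The root is inactive.
\item[(F2)] A cell $u$ of layer $i<p$ is active, $\pi_a(u)=v$, and one of the following holds: $v$ is inactive; $v$ gives $x_{i+1}$ the value $1-a$; or $u$ and $v$ give opposite values to one of $x_1,y_1,\dots,x_i,y_i$.
\item[(F3)] A cell of layer $p$ is active, and its position makes a literal of its indexed clause true.
\end{enumerate}
There is one pattern for each choice of the cells, variables, values and clauses involved. This gives $O(p^2N^2)$ patterns, each with at most $W=\log N+\log q+3$ literals. A \emph{query} to a cell is answered by an assignment to all its variables. The true literals of the answer are then \emph{revealed}.

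\begin{lemma}\label{lem:table}
If $\Phi$ is true, then $p+1$ adaptive queries suffice to reveal all literals of some forbidden pattern, whatever the answers. If $\Phi$ is false, then any $N/2$ adaptive queries can be answered without revealing all literals of any forbidden pattern.
\end{lemma}

The lemma is proved in Appendix~\ref{app:table}.

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{th:pspace}]
Set
\[
M=(p+1)N,\qquad L=2M+3,\qquad \mu=NL,\qquad Z=N\mu/2 .
\]
The map has one selector for each of the $M$ cells, and one checker for all forbidden patterns.
\begin{itemize}
\item Starting from $s$, put the $M$ selectors in series, each preceded by a gate of width $\mu$. Continue with a gate of width $Z$ and then the checker, whose last joint is $t$.
\item Join $s$ to the first joint of each selector by a sure \emph{access edge} of length $\mu$.
\item Join the checker to the selectors by bridges of length $\mu$.
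\item Add a sure direct edge $st$ of length $Z$.
\end{itemize}
The number of vertices satisfies $N^3\le n=O(p^2N^3)$.

Visiting a selector amounts to querying its cell. It costs at least $\mu$, whether Traveller uses an access edge or searches a gate. If $\Phi$ is true, a few queries expose a forbidden pattern. Whenever a short path is open, one of the bridges of this pattern leads to $t$. If $\Phi$ is false, Blocker can answer all the queries that Traveller can pay for with a budget of $Z$, while keeping open a path of length at most $L$.

Appendix~\ref{app:pspace} makes this precise and completes the proof.
\end{proof}

By Theorem~\ref{th:algo}(a), there is a constant $C$ for which distinguishing $\rho\le r$ from $\rho>C\sqrt{nr}$ is in $\Pi_2^p$: one asks whether that strategy has ratio at most $C\sqrt{nr}$ in every scenario. So, unless the polynomial hierarchy collapses, the exponent $2/3$ in Theorem~\ref{th:pspace} cannot be raised while keeping the exponent $1/3$, and the gap problem of Theorem~\ref{th:np} is not PSPACE-hard.

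\appendix

\section{Proof of Lemma~\ref{lem:cut}}\label{app:cut}

Let $\gamma=(K^2\log^2n/n)^{1/3}$, so that $\gamma n=(nK\log n)^{2/3}$. If $\gamma\ge1$, return $D$ if it meets all $s$--$t$ paths of length at most $L$, and fail otherwise. From now on, assume $\gamma<1$ and put
\[
h=\lceil(\log n)/\gamma\rceil\le2(\log n)/\gamma,\qquad\lambda=\frac{L}{2hK}.
\]
The algorithm maintains a set $X\subseteq D$, initially empty. A round has three steps.

\begin{enumerate}
\item \emph{(Decompose)} Form an unweighted graph $H_X$ on $D\setminus X$. Two vertices are adjacent if $H$ has a path between them of length at most $\lambda$ with no inner vertex in $D$.

In the part of $H_X$ that remains, grow a ball around any vertex until the next layer has at most $\gamma$ times as many vertices as the ball. The radius is at most $h$, since $(1+\gamma)^h\ge2^{\gamma h}\ge n$. Remove the ball and that layer, and repeat until no vertex remains. Let $Y$ be the union of the removed layers. Then $|Y|\le\gamma n$, and no edge of $H_X$ joins two different balls.

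\item \emph{(Test)} If $X\cup Y$ meets every $s$--$t$ path of length at most $L$, return it. Otherwise, take such a path $P$ that avoids $X\cup Y$.

\item \emph{(Extend)} List the vertices of $D$ on $P$ in order. Split the list into \emph{runs} wherever two consecutive vertices are more than $\lambda$ apart along $P$. There are at most $L/\lambda=2hK$ runs.

Consecutive vertices of a run are adjacent in $H_X$, so each run lies in one ball. Its first and last vertices are therefore joined by at most $2h$ edges of $H_X$. These give a walk in $H$, the \emph{bypass} of the run. It has length at most $2h\lambda=L/K$, it contains at most $2h+1$ vertices of $D$ (including its ends), and it avoids $X$. Add to $X$ all vertices of $D$ on the bypasses.
\end{enumerate}

The algorithm fails if the test is still negative after $K$ extensions. An extension adds at most $2hK(2h+1)\le6h^2K$ vertices. Hence a returned set has size at most
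\[
6h^2K^2+\gamma n\le\frac{24K^2\log^2n}{\gamma^2}+\gamma n=25\gamma n .
\]

Suppose now that $X^*\subseteq D$ has size at most $K$ and meets all $s$--$t$ paths of length at most $2L$. We claim that each extension adds a vertex of $X^*\setminus X$. If not, all bypasses avoid $X^*$. At most $K$ runs contain a vertex of $X^*$. For each of them, replace the part of $P$ between its first and last vertices by its bypass. We obtain an $s$--$t$ walk that avoids $X^*$ and has length at most $L+K\cdot L/K=2L$, a contradiction.

After $K$ extensions we would thus have $X^*\subseteq X$, and the test would be positive. So the algorithm does not fail.\qed

\section{Proof of Lemma~\ref{lem:table}}\label{app:table}

Suppose that $\Phi$ is true, and query the root. If it is inactive, the pattern (F1) is revealed. Otherwise we maintain an active cell $u$ of layer $i$ whose values for $x_1,y_1,\dots,x_i,y_i$ are winning for the existential player.

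If $i<p$, let $a$ be a winning value for $x_{i+1}$, and query $\pi_a(u)$. Either a pattern (F2) is revealed, or this cell satisfies the invariant for layer $i+1$. If $i=p$, the position satisfies $\varphi$. Its indexed clause then has a true literal, so a pattern (F3) is revealed.

Suppose that $\Phi$ is false, and fix a winning strategy of the universal player. We give \emph{labels} to some cells, a label in layer $i$ being a list of values for $x_1,y_1,\dots,x_i,y_i$. At first only the root is labelled, with the empty list. Repeated queries receive the same answer, and a first query to a cell is answered as follows.
\begin{itemize}
\item An unlabelled cell is declared inactive.
\item A labelled cell of layer $i<p$ is declared active, and its position extends its label. Its pointers $\pi_0,\pi_1$ name two distinct cells of layer $i+1$ that are neither labelled nor queried. The cell $\pi_a$ receives the current label, followed by $x_{i+1}=a$ and the universal player's reply.
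\item A labelled cell of layer $p$ is declared active, and its position is its label. Its index names a clause that the label falsifies.
\end{itemize}
All other bits are set to $0$.

A query labels or queries at most two cells of any one layer. Before each of the first $N/2$ queries, every layer $i\ge1$ therefore has at least two cells that are neither labelled nor queried. The falsified clause exists because the labels follow a winning strategy. So all answers are well defined.

The root is never declared inactive, which excludes (F1). A cell named by a pointer of an active cell is labelled before it is queried, and its label is consistent with that pointer. This excludes (F2). The choice of the clause index excludes (F3).\qed

\section{Completion of the Proof of Theorem~\ref{th:pspace}}\label{app:pspace}

Put $\kappa=p+1+W$.

\paragraph{If $\Phi$ is true, then $\rho\le10\kappa N$.}
To query a cell, Traveller takes its access edge, sweeps, and returns to $s$. This costs at most $2\mu+1$. If the sweep crosses the selector, they take the assignment of an open light path through it as the answer. If it does not, they give up and take the direct edge.

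By Lemma~\ref{lem:table}, at most $p+1$ answered queries reveal a forbidden pattern $F$. For each $\ell\in F$, Traveller goes to $\ell$ through the access edge of its selector, takes the bridge to $(F,\ell)$, sweeps, and returns to $s$. This costs at most $4\mu+2$ per literal. If $t$ has still not been found, they take the direct edge. The cost before the direct edge is at most $5\kappa\mu$.

Let $d$ be the distance in the actual scenario. If $d\ge\mu$, the ratio is at most $5\kappa+Z/\mu\le10\kappa N$.

If $d<\mu$, a shortest open path uses no access edge, bridge or direct edge. It crosses all $M+1$ gates, so $d\ge2(M+1)\ge L/2$. It crosses every selector, so all queries are answered. It also passes through some vertex $(F,\ell)$ and continues to $t$ along light edges, so one of the last sweeps finds $t$. The ratio is at most $5\kappa\mu/(L/2)=10\kappa N$.

\paragraph{If $\Phi$ is false, then $\rho\ge N^2/2$.}
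Fix a deterministic strategy. We run it while Blocker decides the light edges by the following rules.
\begin{itemize}
\item On the first visit to a selector, Blocker answers a query to its cell as in Appendix~\ref{app:table}. The light edges at the revealed literals are opened, and the other edges of the selector are blocked.
\item On the first visit to an inner vertex of a door, Blocker blocks the door. The exception is when all other doors of its gate are already blocked; then it is opened.
\item On the first visit to a vertex $(F,\ell)$, Blocker blocks both of its light edges.
\end{itemize}
We stop just before the move that would bring the length of the walk to $Z$ or more.

We claim that, until then, Traveller visits fewer than $N/2$ selectors and no joint of the checker. Consider a first move that violates this. Before it, each visited vertex $(F,\ell)$ is a dead end, which was entered from $\ell$ by its bridge. So a selector can first be entered only by its access edge or through an adjacent gate. A joint of the checker can first be reached only through the last gate or by the direct edge.

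To reach an unvisited end of a gate through that gate, Traveller must come from the other end and pass an open door. By the second rule, they must have visited all its doors. For a gate of width $K$, this means walking at least $K$ inside it. Since the other end must be visited first, each gate accounts for the first entry into at most one selector.

Visiting $N/2$ selectors therefore costs at least $N\mu/2=Z$. Reaching a joint of the checker also costs at least $Z$. This proves the claim. In particular, Blocker's answers are well defined, and the three rules decide every light edge that Traveller sees.

Now open all undecided edges. This gives a fixed scenario in which the strategy makes the same moves, and so walks at least $Z$. Every gate has an open door, and every selector has an open light path. If $(F,\ell)$ was visited, then $\ell$ had first been reached by an open light edge, so $\ell$ is revealed. By Lemma~\ref{lem:table}, every pattern $F$ thus has an unvisited vertex $(F,\ell)$, and both light edges at this vertex are open. Hence the checker can be crossed too. The distance is at most $2(M+1)+1/2\le L$, and the ratio is at least $Z/L=N^2/2$.

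\paragraph{Choice of $N$.}
Take the least power of two $N\ge(p+q)^c$, where $c$ is a large enough constant depending on $\varepsilon$. The map is then built in polynomial time. Since $N^3\le n=O(p^2N^3)$ and $\kappa=O(p+\log N)$, we have
\[
10\kappa N\le n^{1/3+\varepsilon}\qquad\text{and}\qquad N^2/2\ge n^{2/3-\varepsilon}.
\]
This proves the first assertion of the theorem.

\paragraph{Polynomial-time strategies.}
Suppose that a deterministic polynomial-time strategy $\mathcal A$ is $n^{1/3-\varepsilon}$-approximate, and use the construction with $\varepsilon/3$ in place of $\varepsilon$. If $\Phi$ is true, the ratio of $\mathcal A$ is at most
\[
n^{1/3-\varepsilon}\cdot n^{1/3+\varepsilon/3}<n^{2/3-\varepsilon/3}\le N^2/2 .
\]
Hence $\Phi$ is false if and only if there is a scenario of distance at most $L$ in which $\mathcal A$ walks at least $Z$. A walk of length less than $Z$ has at most $2|E|Z$ edges, so a given scenario can be checked in polynomial time. It follows that $\mathrm{PSPACE}=\mathrm{NP}$.

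It remains to show that $\mathrm P=\mathrm{NP}$. Given a 3-CNF formula $\varphi(x_1,\dots,x_p)$, form $\Phi$ with dummy variables $y_i$. Run $\mathcal A$ against the Blocker above, with $0$ as every reply of the universal player. This simulation takes polynomial time. It can break down only when a labelled cell of layer $p$ is queried and its label falsifies no clause. In that case $\varphi$ is satisfiable.

If the simulation does not break down, no forbidden pattern is revealed. The argument above then gives a scenario in which $\mathcal A$ has ratio at least $N^2/2$. So $\Phi$ is false, and $\varphi$ is unsatisfiable. This decides 3-SAT in polynomial time, and $\mathrm P=\mathrm{NP}=\mathrm{PSPACE}$.\qed

\end{document}
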